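\documentclass[prd,tightenlines,nofootinbib]{revtex4}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Abelian 2+1D Quantum Gravity Coupled to a Scalar Field:\\
the Full Set of Canonical Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


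\begin{abstract}
Abelian 3d gravity coupled to a scalar field has been quantized exactly in terms of ladder operators, but without operators for the connection, the scalar momentum or the inverse metric. We construct a representation which carries the triad, the exponentiated connection, the scalar field and its momentum and, on non-degenerate triads, the inverse metric and all the exponentiated constraints, without anomaly. On the plane, the physical states for which energy and momentum exist form exactly one Fock space. We also prove that the single Fock space used in earlier proposals cannot accommodate the connection, because the triad is then a function of the matter operators. This gives the sharp form of the Torre-Varadarajan obstruction in 2+1 dimensions: evolution between two Cauchy embeddings is unitary if and only if they differ by a Poincar\'e transformation. Finally we solve the model on closed surfaces, where matter and gravity no longer decouple.
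\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Three-dimensional gravity is a standard testing ground for Loop Quantum Gravity, but it ceases to be topological once a matter field is present. An intermediate model is obtained by keeping the matter and making the gauge group abelian, following Smolin's $G\to0$ limit \cite{Smolin}. Charles \cite{Charles} studied this model for a scalar field on a planar slice. He found ladder operators commuting with the constraints and used them to split the theory into a Fock sector and a BF sector, which he quantized exactly. The Gau\ss{} constraint had to be solved classically, and the connection, the scalar field, its momentum and the inverse metric were not represented. He proposed to recover them by combining the Fock space with a representation of Koslowski-Sahlmann type \cite{Koslowski,Sahlmann}, and left this construction open, together with the case of compact slices.

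The same gap exists in parametrized field theory \cite{Kuchar}, to which the model reduces when the Gau\ss{} constraint holds. The most complete quantization we know of in more than two dimensions is due to Varadarajan \cite{Varadarajan}. It represents the embedding, the matter fields and the finite gauge transformations, and it recovers the Fock space. It gives up the exponentiated embedding momenta, which correspond to our connection. Thiemann \cite{Thiemann} represents both the exponentiated connection and the exponentiated constraints of the 4d $\mathrm{U}(1)^3$ model, but without matter.

The difficulty has a known origin. Helfer \cite{Helfer} and Torre and Varadarajan \cite{TV} showed that evolution between curved slices is generically not unitary on Fock space. Helfer also computed how the extrinsic curvature enters the symbol of the vacuum complex structure. On a fixed background, Agullo and Ashtekar \cite{AA} restore unitarity by letting the Fock space change with time. More recently, Giddings and Perkins \cite{GP} obtained from a local analysis a necessary condition for two slices to carry equivalent representations. They left sufficiency open, and asked what becomes of the problem when the geometry is itself quantum.

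Our main result is an exact quantization of the model of \cite{Charles} which contains the missing operators and in which all the constraints, including the Gau\ss{} constraint, are imposed at the quantum level (theorems \ref{th:rep} and \ref{th:phys}). Its matter Hilbert space is much larger than a Fock space, and we prove that this cannot be avoided. With a single Fock space, the triad is a function of the matter operators (theorem \ref{th:triad}). No operator can then shift the triad while commuting with the matter, whatever representation on smooth triads is chosen for gravity. The same argument replaces the generic obstruction of \cite{TV} by a necessary and sufficient condition. We also solve the model on all closed surfaces (theorem \ref{th:torus}).

The paper is arranged as follows. Section \ref{sec:overview} explains the mechanism on a system of oscillators. Section \ref{sec:classical} describes the classical theory and its finite gauge transformations. Section \ref{sec:quantum} is devoted to the quantization, first with one Fock space and then in the new representation. Section \ref{sec:discussion} discusses the scope of the results. The longer proofs are in two appendices.

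\section{Overview}
\label{sec:overview}

We start from the action of \cite{Charles}, with the gravitational coupling absorbed in $A_I=\alpha\,\epsilon_{IJK}A^{JK}$:
\begin{equation}
S[e,A,\phi]=\int e^I\wedge\dd A_I+\int(\det e)\Big(\Lambda-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\frac{m^2}{2}\phi^2\Big)\dd^3x .
\label{eq:action}
\end{equation}
The signature is $(-++)$, $\hbar=1$ and $m>0$. With this sign of $\Lambda$, the vacuum energy density is $-\Lambda$.

The connection is conjugate to the triad and has vanishing brackets with $\phi$ and with its momentum $\Pi$. Its exponential should therefore shift the triad and commute with the matter operators. To see why this is delicate, consider infinitely many oscillators $(q_n,p_n)$ whose common frequency $\omega$ is itself a canonical variable. The natural quantization takes a Fock space for the ladder operators and sets:
\begin{equation}
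q_n=\frac{a_n+a_n^\dagger}{\sqrt{2\omega}} .
\end{equation}
In any Fock state, the $n$-th oscillator approaches its ground state as $n\to\infty$. Hence $q_n^2\to1/(2\omega)$ weakly on a dense domain. An operator commuting with all the $q_n$ must commute with $\omega$, and the momentum of $\omega$ is lost.

The cure is to distinguish the eigenvalue of $\omega$ from the frequency $\omega'$ that defines the vacuum, and to sum over both labels. The exponentiated momentum then changes $\omega$ and leaves $\omega'$ alone. A physical condition must select $\omega'=\omega$ at the end.

In the field theory, the triad plays the role of $\omega$ and point-split products play the role of $q_n^2$. The selection will be made by the existence of the total momentum on the plane, and by the constraints themselves on a closed surface.

\section{Classical model}
\label{sec:classical}

\subsection{Hamiltonian analysis}

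Until section \ref{sec:closed} the slice is $\Sigma=\R^2$, with flat triad $\bar e=(0,\dd x^1,\dd x^2)$. We use three spaces of spatial triads:
\begin{itemize}
\item $\cT$, the smooth triads $e^I_a$ equal to $\bar e$ outside a compact set;
\item $\cT_+\subset\cT$, those for which $h_{ab}=e_a\cdot e_b$ is everywhere positive definite;
\item $\cE\subset\cT_+$, those which also satisfy the Gau\ss{} constraint $\dd e^I=0$.
\end{itemize}
For $e\in\cT_+$, let $\nu$ be the future unit vector orthogonal to $e_1$ and $e_2$, and let $\sqrt h=\sqrt{\det h}=\det(\nu,e_1,e_2)$. Any $\R^3$-valued function can be written $N=\cN\nu+\beta^ae_a$.

The $2+1$ split of (\ref{eq:action}) \cite{Charles} gives, with $P^a_I=\epsilon^{ab}A_{bI}$ and the convention $\{q,p\}=1$:
\begin{equation}
\{e^I_a(x),P^b_J(y)\}=\delta^I_J\delta^b_a\,\delta(x-y),\qquad\{\phi(x),\Pi(y)\}=\delta(x-y).
\end{equation}
We write $e[\mu]=\int\mu^a_Ie^I_a$ and $A[F]=\int F^I_aP^a_I$ for smooth compactly supported $\mu$ and $F$. The smeared Gau\ss{} constraints are particular cases of $e[\mu]$. The smeared curvature constraints are:
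\begin{eqnarray}
D[N]&=&A[\dd N]+H_e[N]-\Lambda\int\big(\det(N,e_1,e_2)-a^0\big)\dd^2x, \label{eq:D}\\
H_e[N]&=&\int\Big[\frac{\cN}{2}\Big(\frac{\Pi^2}{\sqrt h}+\sqrt h\,h^{ab}\partial_a\phi\,\partial_b\phi+\sqrt h\,m^2\phi^2\Big)+\beta^a\Pi\,\partial_a\phi\Big]\dd^2x .
\end{eqnarray}
Here $N$ is smooth and equal to a constant vector $a$ outside a compact set. For $a=0$, $D[N]$ is a constraint. For $a\neq0$, it generates a translation at infinity, and its value on the constraint surface is the total energy-momentum.

The matter data $z=(\phi,\Pi)$ belong to $\cP=C_c^\infty\oplus C_c^\infty$, with symplectic form $\sigma(z,z')=\int(\phi\Pi'-\Pi\phi')$.

\subsection{Finite transformations and ladder operators}

Under the flow of $D[N]$, the triad moves along the line $e+t\,\dd N$ and the matter obeys linear equations:
\begin{equation}
\dot\phi=\frac{\cN\Pi}{\sqrt h}+\beta^a\partial_a\phi,\qquad
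\dot\Pi=\partial_a\big(\cN\sqrt h\,h^{ab}\partial_b\phi+\beta^a\Pi\big)-m^2\cN\sqrt h\,\phi .
\label{eq:flow}
\end{equation}
We say that $e$ is \emph{admissible} for $N$ if $e+t\,\dd N\in\cT_+$ for $0\le t\le1$. The two lemmas below are proved in appendix \ref{app:classical}. The first does not assume the Gau\ss{} constraint.

\begin{lemma}\label{lem:flow}
If $e$ is admissible for $N$, the evolution (\ref{eq:flow}) from $t=0$ to $t=1$ is a continuous symplectic automorphism $S_N(e)$ of $\cP$. On data supported outside a large enough disc, it coincides with the translation by $a$ of the free field in flat space.
\end{lemma}

The functions $e[\mu]$, $A[F]$ and $D[N]$ all have the form $A[F]+Q_e(z)-v(e)$, with $Q_e$ quadratic. To the unit time flow of such a function we attach a triple $(F,S,\theta)$:
\begin{equation}
e\mapsto e+F,\qquad z\mapsto S(e)z,\qquad\theta(e)=\int_0^1v(e+tF)\,\dd t .
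\label{eq:triple}
\end{equation}
The function $\theta$ records the motion of the connection. Indeed, at $z=0$ Hamilton's equations give $P\mapsto P+\delta\theta/\delta e$. These properties persist for a composition of flows if triples are composed by:
\begin{equation}
(F',S',\theta')\circ(F,S,\theta)=\big(F+F',\;S'(e+F)S(e),\;\theta'(e+F)+\theta(e)\big).
\label{eq:comp}
\end{equation}

When the Gau\ss{} constraint holds, the triples can be computed. We call \emph{Cauchy embedding} a smooth embedding $X$ of $\R^2$ in Minkowski space whose image is a spacelike Cauchy surface. Its triad is $\dd X$ and its extrinsic curvature is $K_{ab}=-\nu\cdot\partial_a\partial_bX$. Let $\cS$ be the space of smooth Klein-Gordon solutions with compactly supported Cauchy data. The Cauchy problem is well posed \cite{Wald}, so that:
\begin{equation}
R_X:\cS\to\cP,\qquad R_Xu=\big(u\circ X,\ \sqrt h\,\nu^I(\partial_Iu)\circ X\big)
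\end{equation}
is a symplectic isomorphism. We also set $(\tau_au)(Y)=u(Y+a)$.

\begin{lemma}\label{lem:closed}
Each $e\in\cE$ is the triad of a unique Cauchy embedding $X_e$ equal to $(0,x^1,x^2)$ outside a compact set. Write $R_e=R_{X_e}$ and $V(e)=\int X_e^0\,\dd X_e^1\wedge\dd X_e^2$. If $e\in\cE$ is admissible for $N$, the triple of $D[N]$ is given by:
\begin{equation}
S_N(e)=R_{e+\dd N}\,\tau_a\,R_e^{-1},\qquad\theta_N(e)=\Lambda\big(V(e+\dd N)-V(e)\big).
\label{eq:closed}
\end{equation}
Any two elements of $\cE$ are joined by finitely many admissible steps with $a=0$.
\end{lemma}

It follows that $\sigma(z,R_eu)$ is a Dirac observable for each solution $u$. For $u=\ex^{-\ii k\cdot Y}$ with $k^2+m^2=0$, and with $n_I=-\sqrt h\,\nu_I$, we get:
\begin{equation}
\sigma(z,R_eu)=\ii\int\big(k^In_I\phi+\ii\Pi\big)\ex^{-\ii k\cdot X_e}\,\dd^2x .
\label{eq:ladder}
\end{equation}
Up to a constant factor, this is the ladder operator $a_k$ of \cite{Charles}.

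\section{Quantization}
\label{sec:quantum}

For $w=(-g,f)\in\cP$ we have $\sigma(z,w)=\phi(f)+\Pi(g)$. The matter commutation relations are the Weyl relations for $W(w)=\ex^{\ii(\phi(f)+\Pi(g))}$:
\begin{equation}
W(w)W(w')=\ex^{-\ii\sigma(w,w')/2}\,W(w+w').
\label{eq:weyl}
\end{equation}

\subsection{First approach: a single Fock space}

Let $\cF$ be the Fock space of the free field $\Phi$ on Minkowski space, with vacuum $\Omega$. A Cauchy embedding $X$ defines the operators:
\begin{equation}
\phi_X=\Phi\circ X,\qquad\Pi_X=\sqrt h\,\nu^I(\partial_I\Phi)\circ X ,
\label{eq:fields}
\end{equation}
and thus an irreducible representation $W_X$ of (\ref{eq:weyl}) on $\cF$. We write $W_e$ when $X=X_e$. Formula (\ref{eq:fields}) is the inverse of (\ref{eq:ladder}). It is therefore forced on us if the $a_k$ are to be the ladder operators of $\cF$, and it is the mode expansion proposed in \cite{Charles}.

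The triads must be regular enough for this to work. In the Koslowski-Sahlmann space of \cite{Charles}, $X$ is a background embedding plus a piecewise constant function. Take a flat background and shift one triangle by $(T,0,0)$, with $0<mT<\pi/2$. A point $x$ inside it and a point $y$ outside it with $|x-y|<T$ are timelike separated, by a proper time $s\le T$. The commutator $[\phi_X(x),\phi_X(y)]$ then has modulus $\cos(ms)/(2\pi s)$ instead of zero.

So let us use smooth triads, and leave the gravity sector otherwise arbitrary. We equip $\cE$ with the $\sigma$-algebra generated by the evaluations $e\mapsto e^I_a(x)$. We take any Hilbert space $\cH_G$ with a projection-valued measure $E$ on $\cE$, which is the joint spectral measure of the triad. It may be discrete, as in \cite{Varadarajan}, or continuous, and of any multiplicity. On $\cH_G\otimes\cF$ we set:
\begin{equation}
W(w)=\int_\cE\dd E(e)\otimes W_e(w).
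\label{eq:first}
\end{equation}
The triad, the inverse metric, $\phi$ and $\Pi$ are now all defined, and they have the correct algebra. Only the connection is missing.

As for the oscillators, the matter operators remember the geometry. In appendix \ref{app:limit} we prove that, after smearing in $x$ and in $v\neq0$, the following limits hold weakly as $\lambda\to0$:
\begin{equation}
\lambda\,\phi_X(x)\phi_X(x+\lambda v)\to\frac{1}{4\pi|v|_h},\qquad
\lambda\,\phi_X(x)\Pi_X(x+\lambda v)\to-\frac{\sqrt h\,K_{ab}v^av^b}{8\pi|v|_h^3},
\label{eq:limits}
\end{equation}
where $|v|_h^2=h_{ab}(x)v^av^b$. Reading the metric from short-distance correlations is an old idea \cite{HNS,SAK}. What we need in addition is that the fluctuations stay bounded in the second limit, where $K$ is a subleading effect. Since $h$ and $K$ determine the embedding, we obtain the following result, also proved in appendix \ref{app:limit}.

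\begin{theorem}\label{th:triad}
(a) Let $X$ and $X'$ be any two Cauchy embeddings. The representations $W_X$ and $W_{X'}$ are unitarily equivalent if and only if $X'=gX$ for an orthochronous Poincar\'e transformation $g$.

(b) For any $(\cH_G,E)$, a bounded operator on $\cH_G\otimes\cF$ which commutes with all the operators (\ref{eq:first}) commutes with every spectral projection $E(Z)\otimes1$ of the triad.
\end{theorem}

Part (a) says that evolution from $X$ to $X'$ is unitary on Fock space only in the obvious cases. It involves no genericity assumption and no fall-off condition. In particular, equality of the induced metrics is not sufficient: a plane and an intrinsically flat bent slice give inequivalent representations. Part (b) settles the question of the connection.

\begin{corollary}\label{cor:nogo}
Let $F\neq0$. Suppose that a bounded operator $U$ on $\cH_G\otimes\cF$ commutes with all the $W(w)$ and shifts the triad by $F$, in the sense that it maps the range of $E(Z)\otimes1$ into that of $E((Z+F)\cap\cE)\otimes1$ for all $Z$. Then $U=0$.
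\end{corollary}

\begin{proof}
Choose a component with $s=F^I_a(x)\neq0$. The sets $Z_j=\{e: j\le e^I_a(x)/s<j+1\}$, $j\in\mathbb{Z}$, partition $\cE$. By assumption, $U$ maps the spectral subspace of $Z_j$ into that of $Z_{j+1}$. By theorem \ref{th:triad}, it maps it into itself. So $U$ vanishes on each of these subspaces.
\end{proof}

This includes $F=\dd N$, that is, the gauge-invariant exponentials of the curvature. The obstruction lies in the matter sector, and no choice of $(\cH_G,E)$ removes it.

\subsection{Representation peaked on a triad and on a covariance}
\label{sec:newrep}

We now let the matter vacuum vary independently of the triad. A \emph{covariance} is a continuous quadratic form $c$ on $\cP$ such that $W(w)\mapsto\ex^{-c(w)/2}$ is a pure state of the Weyl algebra. Its GNS representation is a Fock representation $(\cF_c,W_c,\Omega_c)$. The Minkowski vacuum seen on the flat slice has a covariance $\bar c$, and $(\cF_{\bar c},W_{\bar c})\simeq(\cF,W_{\bar e})$. Let $\cC$ be the set of covariances which agree with $\bar c$ on all data supported outside some compact set. We define:
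\begin{equation}
\cH_{\rm kin}=\ell^2(\cT)\otimes\cH_M,\qquad\cH_M=\bigoplus_{c\in\cC}\cF_c,\qquad\cH_+=\ell^2(\cT_+)\otimes\cH_M .
\end{equation}
The first factor, with orthonormal basis $|e\rangle$, is the background sector of the Koslowski-Sahlmann representation \cite{Koslowski,Sahlmann,CV}. It is also the type of representation used in \cite{Varadarajan,Thiemann}. Each canonical variable acts on its own factor:
\begin{equation}
\hat e^I_a(x)|e\rangle=e^I_a(x)|e\rangle,\qquad U_A[F]\,|e\rangle=|e+F\rangle,\qquad W(w)=\bigoplus_{c\in\cC}W_c(w),
\label{eq:ops}
\end{equation}
where $U_A[F]$ stands for $\ex^{-\ii A[F]}$.

To represent the constraints we use the observation, which underlies \cite{AA}, that a symplectic map is always unitary between two suitably chosen Fock spaces. Let $S$ be a product of maps $S_N(e)$, and put $Sc=c\circ S^{-1}$. By lemma \ref{lem:flow} and the translation invariance of $\bar c$, the map $c\mapsto Sc$ is a permutation of $\cC$. We define:
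\begin{equation}
\hat S\,W_c(w)\Omega_c=W_{Sc}(Sw)\Omega_{Sc}.
\label{eq:hatS}
\end{equation}
The vectors $W_c(w)\Omega_c$ span a dense subspace of $\cF_c$, and their scalar products are $\exp\big(\frac{\ii}{2}\sigma(w,w')-\frac12c(w'-w)\big)$. These are preserved by (\ref{eq:hatS}), so $\hat S$ extends to a unitary operator on $\cH_M$. Evaluating on the same vectors gives:
\begin{equation}
\widehat{S'S}=\hat S'\hat S,\qquad\hat S\,W(w)=W(Sw)\,\hat S .
\label{eq:functor}
\end{equation}
No phase appears in the first relation. We can now quantize any triple $(F,S,\theta)$ by:
\begin{equation}
U(F,S,\theta)\;|e\rangle\otimes\psi=\ex^{\ii\theta(e)}\,|e+F\rangle\otimes\widehat{S(e)}\,\psi
\label{eq:U}
\end{equation}
on the triads where the classical transformation is defined, and by zero on the others. For the flows of $e[\mu]$ and $A[F]$ this gives back $\ex^{-\ii\hat e[\mu]}$ and $U_A[F]$. For the flow of $D[N]$ it defines an operator $U_D[N]$, which stands for $\ex^{-\ii D[N]}$. The phase produced by $\Lambda$ is the analogue of the one found in \cite{Thiemann}.

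\begin{theorem}\label{th:rep}
(a) The operators $\hat e^I_a(x)$, $\hat\phi(f)$ and $\hat\Pi(g)$ are self-adjoint on $\cH_{\rm kin}$, and the $U_A[F]$ are unitary. They satisfy the canonical commutation relations in Weyl form. In particular $U_A[F]$ commutes with the matter fields. On $\cH_+$, every real function of the triad, such as $h^{ab}(x)$, $1/\det h(x)$ or $n_I(x)$, is a self-adjoint operator.

(b) $U_D[N]$ maps the subspace of triads admissible for $N$ unitarily onto that of triads admissible for $-N$. It commutes with the Gau\ss{} constraints, and it transforms $\hat e$, $\hat\phi$ and $\hat\Pi$ by the classical flow, on and off the Gau\ss{} constraint surface.

(c) Let $O\subset\cT$ be convex, and open along every line. Suppose that a composition of flows of functions $e[\mu]$, $A[F]$ and $D[N]$ is defined and equal to the identity at all phase-space points with triad in $O$. Then the product of the corresponding operators is a constant phase on $\ell^2(O)\otimes\cH_M$.

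(d) On triads in $\cE$, a product $U_D[N_k]\cdots U_D[N_1]$ of admissible steps depends only on $N_1+\dots+N_k$. It is the identity when this sum vanishes.
\end{theorem}

\begin{proof}
(a) Real multiplication operators on $\ell^2$ are self-adjoint on their maximal domains. The group $t\mapsto W_c(tw)$ is strongly continuous for each $c$, hence so is the direct sum, and Stone's theorem gives $\hat\phi(f)$ and $\hat\Pi(g)$. The commutation relations are read off from (\ref{eq:ops}).

(b) The map $e\mapsto e+\dd N$ is a bijection between the two sets of triads and leaves $\dd e$ unchanged. Each $\widehat{S_N(e)}$ is unitary. The action on the matter fields is the second relation in (\ref{eq:functor}).

(c) By (\ref{eq:functor}), the operators (\ref{eq:U}) multiply according to (\ref{eq:comp}). Let $(F,S,\theta)$ be the triple of the composition. Since $e$ and $z$ are fixed, $F=0$ and $S=1$ on $O$. Since $P$ is fixed at $z=0$, all directional derivatives of $\theta$ vanish on $O$, so $\theta$ is constant there.

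(d) Insert (\ref{eq:closed}) in (\ref{eq:comp}). Both the product of the $S_{N_j}$ and the sum of the $\theta_{N_j}$ telescope.
\end{proof}

Parts (c) and (d) are what we mean by the absence of anomalies. Part (c) covers the relations between the connection and the constraints as well as those among the constraints. A constant phase must be allowed there, because the Weyl relation between $e$ and $A$ already contains one.

\subsection{Solutions of the constraints}

The gauge orbits are infinite, so solutions are not normalizable. As usual we look for them among the formal sums $\Psi=\sum_{e\in\cT_+}|e\rangle\otimes\Psi(e)$, with $\Psi(e)\in\cH_M$. Invariance under the exponentiated Gau\ss{} constraints means that $\Psi(e)=0$ unless $e\in\cE$. Invariance under the curvature constraints means that, for every admissible step with $a=0$:
\begin{equation}
\Psi(e+\dd N)=\ex^{\ii\theta_N(e)}\,\widehat{S_N(e)}\,\Psi(e).
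\label{eq:phys}
\end{equation}
For two solutions, $\langle\Psi(e)|\Psi'(e)\rangle$ is constant along each gauge orbit. The physical scalar product counts each orbit once, and defines $\cH_{\rm phys}$. By (\ref{eq:closed}), the exponentiated ladder operators $W(R_{\hat e}u)$ and the translations $U_D[a]$, with $a$ constant, map solutions to solutions.

\begin{theorem}\label{th:phys}
The map $\Psi\mapsto\Psi(\bar e)$ is unitary from $\cH_{\rm phys}$ onto $\cH_M$. The subspace on which the translations act continuously, that is, on which total energy and momentum exist as self-adjoint operators, is exactly $\cF_{\bar c}$. On this subspace, the ladder operators and the translations act as in the Fock quantization of the free field.
\end{theorem}

\begin{proof}
By lemma \ref{lem:closed}, $\cE$ is a single orbit and the general solution of (\ref{eq:phys}) is:
\begin{equation}
\Psi(e)=\ex^{\ii\Lambda V(e)}\,\widehat{R_eR_{\bar e}^{-1}}\,\psi,\qquad\psi\in\cH_M .
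\end{equation}
Identify $\cS$ with $\cP$ through $R_{\bar e}$. Then $W(R_{\hat e}u)$ acts on $\psi$ as $W(u)$, and $U_D[a]$ acts as $\hat\tau_a$. Since $\tau_a\bar c=\bar c$, the operator $\hat\tau_a$ preserves $\cF_{\bar c}$ and its orthogonal complement. On $\cF_{\bar c}$ it fixes the vacuum and translates the field, so it is the usual continuous representation.

It remains to exclude the complement. Suppose that $\tau_ac=c$ for some spatial vector $a\neq0$. For any $w$ and for $n$ large enough, $c(w)=c(\tau_{na}w)=\bar c(\tau_{na}w)=\bar c(w)$. So spatial translations act freely on $\cC\setminus\{\bar c\}$. A vector $\psi$ orthogonal to $\cF_{\bar c}$ has components in countably many $\cF_c$. Therefore $\langle\psi|\hat\tau_a\psi\rangle=0$ for all but countably many spatial $a$. Continuity at $a=0$ then forces $\psi=0$.
\end{proof}

The states selected by this theorem satisfy $\Psi(e)\in\cF_{c_e}$, with $c_e=R_eR_{\bar e}^{-1}\bar c$. The subspace $\bigoplus_{e\in\cE}|e\rangle\otimes\cF_{c_e}$ is the kinematical space of \cite{Varadarajan}, for our boundary conditions. The connection was missing from it because it changes $e$ without changing $c$.

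One may ask whether a smaller construction could give the Fock space alone as its space of solutions. When the triad has discrete spectrum, it cannot.

\begin{proposition}\label{prop:needed}
Let $\cH=\bigoplus_{e\in\cE}\cH_e$, with a representation $\rho_e$ of (\ref{eq:weyl}) on each $\cH_e$. Suppose that the connection and the constraints are both represented, so that for each $e$ there are unitaries $U_A,U_D:\cH_{\bar e}\to\cH_e$ with:
\begin{equation}
U_A\,\rho_{\bar e}(w)=\rho_e(w)\,U_A,\qquad U_D\,\rho_{\bar e}(w)=\rho_e(R_eR_{\bar e}^{-1}w)\,U_D .
\end{equation}
If the representation $\rho_{\bar e}$ of the Dirac observables contains the Fock representation, then it contains a continuum of inequivalent irreducible representations, and $\cH_{\bar e}$ is not separable.
\end{proposition}

\begin{proof}
We have $W_e(R_eu)=W_{\bar e}(R_{\bar e}u)$ for all $u\in\cS$. So if $\rho_{\bar e}$ contains $W_{\bar e}$, the second relation shows that $\rho_e$ contains $W_e$. By the first relation, $\rho_{\bar e}$ contains $W_e$ as well. Two embeddings $X_e$ and $X_{e'}$ agree outside a compact set, so an orthochronous Poincar\'e transformation relating them is the identity. By theorem \ref{th:triad}(a), the $W_e$ are pairwise inequivalent. Being irreducible, they act on mutually orthogonal subspaces.
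\end{proof}

\subsection{Closed spatial slices}
\label{sec:closed}

Let $\Sigma$ now be a closed connected surface. If $h$ is positive definite, so is $(e^1)^2+(e^2)^2=h+(e^0)^2$. The forms $e^1$ and $e^2$ are then a global coframe, and $\Sigma$ must be a torus $\R^2/\mathbb{Z}^2$. We fix the orientation by including $e^1\wedge e^2>0$ in the definition of $\cT_+$.

The construction of section \ref{sec:newrep} applies once the conditions at infinity are dropped from $\cT$ and $\cC$, and the term $a^0$ from (\ref{eq:D}). Parts (a) to (c) of theorem \ref{th:rep} hold with the same proofs. There are two new features. Constant $N$ are now gauge parameters, so that (\ref{eq:phys}) is imposed for all $N$. And a closed triad has gauge-invariant periods $L_1,L_2\in\R^3$ along the two cycles. We set $\gamma_{ab}=L_a\cdot L_b$ and $\cA=\sqrt{\det\gamma}$, the area of the flat torus with these periods.

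\begin{theorem}\label{th:torus}
On the torus, $\cH_{\rm phys}$ has an orthonormal basis $|L,(n_p)\rangle$. Here $L=(L_1,L_2)$ is a positively oriented basis of a spacelike plane, $(n_p)_{p\in\mathbb{Z}^2}$ are occupation numbers of which finitely many are non-zero, and:
\begin{equation}
\sum_pn_p\,p=0,\qquad\sum_pn_p\sqrt{m^2+4\pi^2\gamma^{ab}p_ap_b}=\Lambda\,\cA .
\label{eq:torus}
\end{equation}
\end{theorem}

\begin{proof}
We show in appendix \ref{app:classical} that the gauge orbits of closed triads are labeled by these $L$. We also show that, in the rest frame of $L$, a closed sequence of steps with sum $a$ acts as $\ex^{\ii\Lambda\cA a^0}\hat\tau_a$, where $\tau_a$ translates the $L$-periodic Klein-Gordon solutions. The solutions of (\ref{eq:phys}) on one orbit thus correspond to the $\psi\in\cH_M$ such that:
\begin{equation}
\ex^{\ii\Lambda\cA a^0}\,\hat\tau_a\psi=\psi\qquad\text{for all }a\in\R^3 .
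\label{eq:stab}
\end{equation}
The norm of the component of $\psi$ in $\cF_c$ is constant along the translation orbit of $c$. If it is not zero, this orbit is finite. Since $\R^3$ has no proper subgroup of finite index, $c$ is translation invariant.

Invariance under space and time translations allows $c$ to pair a plane wave solution only with its complex conjugate. Plane waves span a dense subspace and $c$ is continuous, so the state is a product of thermal states, one for each mode. It is pure only if each mode is in its ground state. Hence $c$ is the vacuum covariance of the flat torus. On its Fock space, $\hat\tau_a$ is generated by the normal-ordered energy and momentum. These are diagonal in the occupation basis, and (\ref{eq:stab}) becomes (\ref{eq:torus}).
\end{proof}

The decoupling found in \cite{Charles} therefore fails on a closed slice. For $\Lambda<0$ there is no solution, and for $\Lambda=0$ no particle can be present. For $\Lambda>0$, fix $L$ up to scale and choose non-trivial occupation numbers with zero total momentum. The energy in (\ref{eq:torus}) is a positive non-increasing function of $\cA$, so exactly one value of $\cA$ is allowed. A solution with $\cA\le\cA_0$ has energy at most $\Lambda\cA_0$ on the torus of area $\cA_0$, and there are finitely many such states. At fixed shape, the spectrum of the area is thus discrete. Its lowest value is $m/\Lambda$, reached by one particle at rest.

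The conditions (\ref{eq:torus}) are the counterpart, in this model, of the global conditions found by Moncrief \cite{Moncrief} and Higuchi \cite{Higuchi} in linearized gravity on closed slices. A related relation between $\Lambda$ and the matter spectrum appears in 1+1 dimensions \cite{GZ}.

\section{Discussion \& Future work}
\label{sec:discussion}

Let us state the limits of the construction. The connection and the curvature constraints exist only in exponentiated form, and $U_D[N]$ is defined from the classical flow, as diffeomorphisms are in Loop Quantum Gravity. The connection is smeared in two dimensions. We have not represented holonomies along curves, which would create distributional triads on which (\ref{eq:D}) has no classical meaning. The inverse metric and the curvature constraints live on $\cH_+$. This is unavoidable if all the $U_A[F]$ are to be unitary, since the classical shift $e\mapsto e+F$ can make a triad degenerate.

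On the torus, definition (\ref{eq:hatS}) amounts to normal ordering. A prescription which keeps the Casimir energy would add a function of $\gamma$ to the energy in (\ref{eq:torus}). The value $m/\Lambda$ is therefore tied to our ordering.

Theorem \ref{th:triad} is marginal in 2+1 dimensions. With $d$ spatial dimensions, the smearing kernel of appendix \ref{app:limit} has an $L^2$ norm of order $\lambda^{d/2-1}$. It is just bounded for $d=2$ and it diverges for $d=1$, in agreement with the unitarity of functional evolution in 1+1 dimensions \cite{TV2}.

Finally, we have proved nothing about the non-abelian theory. The limits (\ref{eq:limits}) only involve short distances, so we expect a similar obstruction whenever the matter is in a Hadamard representation attached to the geometry. The operators (\ref{eq:ops}) do not use the abelian structure. The definition of the constraints does, because it relies on their linearity in $A$, and this is the step which needs a new idea.

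\section{Conclusion}

We have completed the quantization of abelian 3d gravity coupled to a scalar field begun in \cite{Charles}. All the canonical variables, the inverse metric and the finite gauge transformations are represented in one Hilbert space, with the classical composition laws. On the plane, the free field is recovered as the only sector with an energy-momentum operator. On the torus, the constraints select the Fock sector by themselves and tie the area to the matter content.

The essential step was to label the matter vacuum independently of the triad. When the two are tied together, as they are with a single Fock space, the triad becomes a function of $\phi$ and $\Pi$ and cannot have a conjugate operator.

\appendix

\section{Details of the classical flows}
\label{app:classical}

\subsection{Proof of lemma \ref{lem:flow}}

The lapse $\cN$ may vanish or change sign, so we use a first order form. With $p=\Pi/\sqrt h$ and $q_a=\partial_a\phi$, equations (\ref{eq:flow}) become:
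\begin{equation}
\dot\phi=\beta^b\partial_b\phi+\cN p,\qquad
\dot q_a=\mathcal{L}_\beta q_a+\partial_a(\cN p),\qquad
\dot p=\beta^b\partial_bp+\cN h^{ab}\partial_aq_b+\dots,
\end{equation}
where the dots are linear in $(\phi,q,p)$ and contain no derivative of these variables. This system is symmetric hyperbolic, with symmetrizer $\phi^2+h^{ab}q_aq_b+p^2$. Its coefficients are smooth, and constant outside a compact set. For such a system, data in $C_c^\infty$ have a unique smooth solution in both time directions, which propagates at finite speed and depends continuously on the data \cite{Friedrichs}. The form $q-\dd\phi$ obeys $\partial_t(q-\dd\phi)=\mathcal{L}_\beta(q-\dd\phi)$, so it vanishes if it does initially. We thus get a continuous automorphism of $\cP$, and an integration by parts in (\ref{eq:flow}) shows that it preserves $\sigma$.

If the data are supported far enough, their flat translates by $ta$, $0\le t\le1$, stay in the region where $e=\bar e$ and $N=a$. They solve (\ref{eq:flow}), and uniqueness gives the last statement.

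\subsection{Proof of lemma \ref{lem:closed}}

The closed form $e-\bar e$ has a primitive. It is constant outside a disc, and we choose this constant to be zero. This defines $X_e$. Its spatial part $\varphi=(X_e^1,X_e^2)$ pulls the Euclidean metric back to $h+(e^0)^2$, which is complete. A local isometry from a complete manifold is a covering, so $\varphi$ is a diffeomorphism of $\R^2$. The image of $X_e$ is thus the graph of a function whose slope is bounded by a constant smaller than one. It is a spacelike Cauchy surface.

Let $u\in\cS$ and consider its Cauchy data on $X_e+tN$. The first equation in (\ref{eq:flow}) is the chain rule. For the second, note that $\Pi\,\dd^2x$ is the pull-back of $\varpi=-\iota_{\nabla u}\mathrm{vol}$, and that $\dd\varpi=-m^2u\,\mathrm{vol}$. Along the slice, $\nabla u=-(\Pi/\sqrt h)\nu+h^{ab}\partial_b\phi\,e_a$. So $\iota_N\varpi$ pulls back to $(\beta^a\Pi+\cN\sqrt h\,h^{ac}\partial_c\phi)\epsilon_{ab}\,\dd x^b$, and $\iota_N\dd\varpi$ pulls back to $-m^2\cN\sqrt h\,\phi\,\dd^2x$. Cartan's formula gives the second equation. Since $X_e+N=X_{e+\dd N}+a$, we obtain the formula for $S_N(e)$.

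For compactly supported $N$, an integration by parts shows that the derivative of $V$ along $\dd N$ is $\int\det(N,e_1,e_2)$. For constant $a$, Stokes' theorem gives $\int(\det(a,e_1,e_2)-a^0)=0$. Together they give the formula for $\theta_N(e)$.

Finally, the path $(sX_e^0,\varphi)$, $0\le s\le1$, joins $(0,\varphi)$ to $X_e$ through spacelike embeddings. By Smale's theorem \cite{Smale}, the diffeomorphisms of a square which are the identity near its boundary form a contractible space. So $\varphi$ is isotopic to the identity, with support in a fixed compact set. Being spacelike is an open condition in the $C^1$ topology. A fine enough polygonal approximation of the whole path is therefore made of admissible steps.

\subsection{The torus}

A closed triad in $\cT_+$ lifts to $\dd X$ on $\R^2$, with $X-x^aL_a$ periodic. As above, the spatial part of $X$ is a diffeomorphism, and the image is a graph of slope at most $\kappa<1$. Since the spatial part of $X$ is onto, the spatial parts $\vec L_1$ and $\vec L_2$ are independent. The slope bound gives $|n^aL_a^0|\le\kappa|n^a\vec L_a|$ for all integer $n$, hence for all real $n$. So $L$ spans a spacelike plane. Conversely, each such $L$ with the right orientation is realized by the constant triad $e_a=L_a$.

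In the rest frame of $L$, the function $X^0$ is periodic and can be scaled to zero. The spatial part of $X$ descends to a diffeomorphism of tori which is homotopic to the linear one. Homotopic diffeomorphisms of a closed oriented surface are isotopic \cite{EE}. By polygonal approximation, the closed triads with periods $L$ form a single orbit.

The computations of the previous subsection apply to $L$-periodic solutions, with $V(X)=\int_\Sigma X^0\,\dd X^1\wedge\dd X^2$. A sequence of steps with sum $N$ has $S=R_{X+N}R_X^{-1}$ and $\theta=\Lambda(V(X+N)-V(X))$. It returns to the initial triad exactly when $N$ is a constant $a$. In that case $S=R_X\tau_aR_X^{-1}$ and $\theta=\Lambda\cA a^0$.

\section{The triad as a limit of matter operators}
\label{app:limit}

\subsection{A bound on the fields}

For $w=(-g,f)$ we have $\phi_X(f)+\Pi_X(g)=a(\xi_Xw)+a^\dagger(\xi_Xw)$, where:
\begin{equation}
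(\xi_Xw)(k)=\int\big(f-\ii\sqrt h\,(k\cdot\nu)\,g\big)\,\ex^{-\ii k\cdot X}\,\dd^2x
\label{eq:xi}
\end{equation}
belongs to the one-particle space $L^2\big(\dd^2k/(8\pi^2k^0)\big)$ of the positive mass shell.

\begin{lemma}\label{lem:bound}
For $e\in\cE$ there is a constant $C_e$ such that $\|\xi_{X_e}w\|\le C_e\,(\|g\|_{H^{1/2}}+\|f\|_{H^{-1/2}})$. For an arbitrary Cauchy embedding, such a bound holds for $w$ supported in any fixed compact set.
\end{lemma}

\begin{proof}
For $e=\bar e$ this is Plancherel's formula. In general $\xi_{X_e}=\xi_{X_{\bar e}}T$ with $T=R_{\bar e}R_e^{-1}$. The energy of a solution is $H_e[N]$ with $N=(1,0,0)$, and it does not depend on the slice. Here $\cN^2-|\beta|_h^2=1$ and $m>0$, so the energy is equivalent to the squared $H^1\oplus L^2$ norm of the data. Hence $T$ and $T^{-1}$ are bounded on $H^1\oplus L^2$. The form $\sigma$ identifies the dual of this space with $L^2\oplus H^{-1}$, and $\sigma(Tw,w')=\sigma(w,T^{-1}w')$. So $T$ is bounded on $L^2\oplus H^{-1}$. By interpolation it is bounded on $H^{1/2}\oplus H^{-1/2}$.

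For a general $X$, a partition of unity reduces the claim to a neighborhood of one point. After a Poincar\'e transformation and an affine change of coordinates, this point is $0$ and $X-X_{\bar e}=O(|x|^2)$. Let $\zeta$ be a cut-off function equal to one near $0$. For small $\delta$, the embedding $X_{\bar e}+\zeta(x/\delta)(X-X_{\bar e})$ is $C^1$-close to $X_{\bar e}$, so it is some $X_e$. It agrees with $X$ near $0$, and (\ref{eq:xi}) only depends on the embedding near the support of $w$.
\end{proof}

\subsection{Point-split products}

Fix real functions $\chi\in C_c^\infty(\R^2)$ and $\rho\in C_c^\infty(\R^2\setminus\{0\})$, and set:
\begin{equation}
b_\lambda(x,y)=\frac1\lambda\,\chi(x)\,\rho\Big(\frac{y-x}{\lambda}\Big).
\end{equation}
To deal only with polynomials in smeared fields, we replace $b_{1/n}$ by a finite sum $B_n=\sum_jf_{nj}\otimes g_{nj}$ of products of real test functions, with $\|B_n-b_{1/n}\|_{C^1}\le1/n$. We require that $f_{nj}$ and $g_{nj}$ have disjoint supports, all contained in one compact set. This is possible because $b_{1/n}$ vanishes near the diagonal: one cuts it with a fine product partition of unity, and approximates it by a polynomial on each piece. The choice does not depend on $X$. We define:
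\begin{equation}
Q^\phi_n(X)=\sum_j\phi_X(f_{nj})\,\phi_X(g_{nj}),\qquad Q^\Pi_n(X)=\sum_j\phi_X(f_{nj})\,\Pi_X(g_{nj}).
\end{equation}
The two factors in each term commute, so these operators are symmetric. We apply them to the coherent vectors $\psi_u=W_X(R_Xu)\Omega$, $u\in\cS$. These vectors do not depend on $X$ and span a dense subspace of $\cF$. The precise form of (\ref{eq:limits}) is the following.

\begin{lemma}\label{lem:limit}
For every Cauchy embedding $X$ and every $u\in\cS$, $Q^\phi_n(X)\psi_u\to q^\phi(X)\psi_u$ and $Q^\Pi_n(X)\psi_u\to q^\Pi(X)\psi_u$ weakly in $\cF$, where:
\begin{equation}
q^\phi(X)=\iint\frac{\chi(x)\rho(v)}{4\pi|v|_h}\,\dd^2x\,\dd^2v,\qquad
q^\Pi(X)=-\iint\chi(x)\rho(v)\,\frac{\sqrt h\,K_{ab}v^av^b}{8\pi|v|_h^3}\,\dd^2x\,\dd^2v .
\end{equation}
\end{lemma}

\begin{proof}
We start with $u=0$. The vector $Q_n\Omega$ has a vacuum component and a two-particle component.

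\emph{Vacuum component.} Distinct points of the slice are spacelike separated. Away from the diagonal, the two-point function is therefore the smooth function $\cG(r)=\ex^{-mr}/(4\pi r)$, with $r^2=(X(y)-X(x))^2$. This gives:
\begin{equation}
\langle\phi_X(x)\phi_X(y)\rangle=\cG(r),\qquad
\langle\phi_X(x)\Pi_X(y)\rangle=\sqrt{h(y)}\;\frac{\cG'(r)}{r}\;\nu(y)\cdot\big(X(y)-X(x)\big).
\end{equation}
Put $y=x+\lambda v$ and expand $X(x)$ around $y$. Since $\nu\cdot e_a=0$, we get:
\begin{equation}
r=\lambda|v|_h+O(\lambda^2),\qquad\nu(y)\cdot\big(X(y)-X(x)\big)=\frac{\lambda^2}{2}K_{ab}v^av^b+O(\lambda^3),
\end{equation}
uniformly for $x$ and $v\neq0$ in compact sets. Also $\cG'(r)=-1/(4\pi r^2)+O(1)$ and $b_\lambda\,\dd^2y=\lambda\,\chi(x)\rho(v)\,\dd^2v$. So the integrals of the two kernels against $b_\lambda$ tend to $q^\phi$ and $q^\Pi$. Both kernels are $O(1/|x-y|)$, hence locally integrable, and replacing $b_{1/n}$ by $B_n$ changes the result by $O(1/n)$.

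\emph{Two-particle component.} For a term $\phi_X(f)\Pi_X(g)$, this component is $\sqrt2$ times the symmetrization of $\xi_X(0,f)\otimes\xi_X(-g,0)$. Insert a cut-off equal to one on all the supports. By lemma \ref{lem:bound}, the two-particle component of $Q^\Pi_n\Omega$ is then the image of $B_n$ under a fixed bounded operator defined on the Hilbert tensor product $H^{-1/2}\otimes H^{1/2}$. The same holds for $Q^\phi_n\Omega$, because $H^{1/2}\subset H^{-1/2}$. It is thus enough to show that $B_n\to0$ weakly in this tensor product.

The Fourier transform of $b_\lambda$ is $\lambda\,\hat\chi(p+p')\hat\rho(\lambda p')$. With $\langle p\rangle=\sqrt{1+p^2}$, we have $\langle p'\rangle\le\sqrt2\,\langle p\rangle\langle p+p'\rangle$. Therefore:
\begin{equation}
\iint\frac{\langle p'\rangle}{\langle p\rangle}\,\lambda^2\,|\hat\chi(p+p')|^2\,|\hat\rho(\lambda p')|^2\,\dd^2p\,\dd^2p'
\le\sqrt2\int\langle k\rangle|\hat\chi(k)|^2\,\dd^2k\int|\hat\rho(k)|^2\,\dd^2k .
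\end{equation}
So $b_\lambda$ is bounded in $H^{-1/2}\otimes H^{1/2}$, uniformly in $\lambda$. Its $L^1$ norm is $O(\lambda)$, so it tends to zero as a distribution, and hence weakly. The difference $B_n-b_{1/n}$ has norm $O(1/n)$.

\emph{Coherent vectors.} Conjugation by $W_X(R_Xu)$ adds smooth functions $s_1$ and $s_2$ to $\phi_X$ and $\Pi_X$. Hence:
\begin{equation}
Q^\Pi_n\psi_u=W_X(R_Xu)\Big(Q_n^\Pi+\phi_X(f_n)+\Pi_X(g_n)+\int s_1f_n\Big)\Omega ,
\end{equation}
with $f_n(x)=\int B_n(x,y)s_2(y)\,\dd^2y$ and $g_n(y)=\int s_1(x)B_n(x,y)\,\dd^2x$. With $b_\lambda$ in place of $B_n$, these two functions are:
\begin{equation}
\lambda\,\chi(x)\int\rho(v)\,s_2(x+\lambda v)\,\dd^2v\qquad\text{and}\qquad\lambda\int\rho(v)\,(\chi s_1)(y-\lambda v)\,\dd^2v .
\end{equation}
So $f_n$ and $g_n$ are $O(1/n)$ in $C^1$, with supports in a fixed compact set. By lemma \ref{lem:bound}, the three extra terms tend to zero in norm. The argument for $Q^\phi_n$ is the same, with $s_1$ in place of $s_2$ and $\phi_X$ in place of $\Pi_X$.
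\end{proof}

Letting $\chi$ and $\rho$ tend to Dirac distributions, we recover $h_{ab}(x)$ and then $K_{ab}(x)$ from the numbers $q^\phi$ and $q^\Pi$. These tensors determine the frame $(\nu,e_1,e_2)$ from its value at one point, through the linear Gau\ss{}-Weingarten equations:
\begin{equation}
\partial_ae_b=\Gamma^c_{ab}[h]\,e_c+K_{ab}\,\nu,\qquad\partial_a\nu=K_{ab}h^{bc}e_c .
\label{eq:GW}
\end{equation}
Below, $(Q_n,q)$ denotes either $(Q^\phi_n,q^\phi)$ or $(Q^\Pi_n,q^\Pi)$.

\subsection{Proof of theorem \ref{th:triad}(a)}

Let $U$ be unitary with $UW_X(w)=W_{X'}(w)U$. It intertwines the smeared fields, domains included, so that:
\begin{equation}
\langle Q_n(X')\psi_u\,|\,U\psi_{u'}\rangle=\langle U^\dagger\psi_u\,|\,Q_n(X)\psi_{u'}\rangle .
\end{equation}
By lemma \ref{lem:limit}, $(q(X')-q(X))\langle\psi_u|U\psi_{u'}\rangle=0$ for all $u$ and $u'$. Hence $q(X')=q(X)$ for all $\chi$ and $\rho$, and the two embeddings have the same $h$ and $K$. An orthochronous Lorentz transformation matches their frames at one point. By (\ref{eq:GW}) it matches them everywhere, so $X'=gX$. Conversely, every orthochronous Poincar\'e transformation is unitarily implemented on $\cF$, and it maps (\ref{eq:fields}) for $X$ to (\ref{eq:fields}) for $gX$.

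\subsection{Proof of theorem \ref{th:triad}(b)}

Decomposing $\cH_G$ into cyclic subspaces for $E$, we write $\cH_G\otimes\cF$ as a direct sum of spaces $L^2(\cE,\mu_i;\cF)$, on which (\ref{eq:first}) acts pointwise. The value $X_e(x)$ is a line integral of $e$, so $\xi_{X_e}w$ is a measurable function of $e$ by (\ref{eq:xi}). It follows that $W_e(w)$, $Q_n(X_e)\psi_u$ and $q(X_e)$ are measurable. So are the best constant $C_e$ in lemma \ref{lem:bound}, which is a countable supremum, and:
\begin{equation}
M_u(e)=C_e+\sup_n\|Q_n(X_e)\psi_u\| .
\end{equation}
This function is finite because weakly convergent sequences are bounded, and it dominates $|q(X_e)|$.

Let $\hat q$ be the operator of multiplication by $q(X_e)$. Let $\mathcal{D}$ be the span of the vectors $\eta\otimes\psi_u$, with $\eta$ in the range of $E(\{M_u\le M\})$ for some finite $M$. This space is dense, invariant under $\hat q$ and made of analytic vectors, so it is a core for $\hat q$. The bound on $C_e$ places $\mathcal{D}$ in the domain of all products of smeared fields. By lemma \ref{lem:limit} and dominated convergence, $Q_n\Psi\to\hat q\Psi$ weakly for every $\Psi\in\mathcal{D}$.

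Let $U$ be bounded and commute with all the $W(w)$. It then commutes with the self-adjoint smeared fields, so $\langle Q_n\Psi|U\Psi'\rangle=\langle U^\dagger\Psi|Q_n\Psi'\rangle$ on $\mathcal{D}$. In the limit:
\begin{equation}
\langle\hat q\Psi\,|\,U\Psi'\rangle=\langle\Psi\,|\,U\hat q\Psi'\rangle .
\end{equation}
Since $\mathcal{D}$ is a core, $U$ commutes with $\hat q$ and with its spectral projections.

The sets $Z$ such that $E(Z)\otimes1$ commutes with $U$ form a $\sigma$-algebra $\mathfrak{Z}$. We have just shown that all the functions $q^\phi$ and $q^\Pi$ are $\mathfrak{Z}$-measurable. Measurability passes to pointwise limits of sequences, so $h_{ab}(x)$, its derivatives and $K_{ab}(x)$ are $\mathfrak{Z}$-measurable. Now solve (\ref{eq:GW}) along the segment from $(-n,x^2)$ to $x$, starting from the flat frame. The solution is given by its Picard series, whose terms are limits of Riemann sums, so it is $\mathfrak{Z}$-measurable. For each $e\in\cE$, it equals the true frame at $x$ as soon as $n$ is large enough. Hence every evaluation $e^I_a(x)$ is $\mathfrak{Z}$-measurable, and $\mathfrak{Z}$ is the whole $\sigma$-algebra of $\cE$.

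\end{document}
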